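\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathscr L^1}
\newcommand{\mass}{\mathfrak m}
\newcommand{\Mtwo}{\mathscr M_2(\R,\mass)}
\newcommand{\Mc}{\mathscr M^{\rm c}_+(\R)}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sx}{\mathsf x}
\newcommand{\tx}{\tilde{\mathsf x}}
\newcommand{\sw}{\mathsf w}
\newcommand{\binf}{\beta^\infty}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
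\newcommand{\rme}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inv}{^{\leftarrow}}

\begin{document}

\title{\bf Sub-linear diffusion equations with measure data:\\
a direct proof of well-posedness and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fornaro, Lisini, Savar\'e and Toscani proved that a one-dimensional
drift-diffusion equation with a bounded diffusion function $\beta$ is well
posed among nonnegative measures with finite second moment, and that it
preserves their order. We give a short proof of this theorem, including all
its estimates, with no regularization of the equation or of its energy.

The graph of a distribution function is described as a Lipschitz curve. A
single first variation along this curve identifies the subdifferential of the
energy and shows that the density is continuous, with value $+\infty$ on the
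singular part. The theory of gradient flows in Hilbert spaces then gives
well-posedness. Comparison follows by exchanging two graphs on one side of a
crossing point.
\end{abstract}

\noindent{\em Keywords}: sublinear diffusion, measure valued solutions,
gradient flows, quantile functions, comparison principle.

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq:DDE}
\de_t\rho-\de_x\big(\de_x\beta(\rho)+V'\rho\big)=0
\quad\text{in }(0,+\infty)\times\R,\qquad \rho|_{t=0}=\rho_0,
\tag{1.DDE}
\end{equation}
for a nonnegative measure $\rho_0$ with finite mass and second moment. The
diffusion function and the potential satisfy
\begin{gather}
\beta\in C^1([0,+\infty))\text{ is strictly increasing},\qquad \beta(0)=0,
\qquad \binf:=\sup\beta<+\infty,\label{hp:beta}\tag{1.$\beta$}\\
V\in C^1(\R),\qquad V_0(x):=V(x)-\tfrac\lambda2x^2
\text{ is convex for some }\lambda\in\R.\label{hp:V}\tag{1.$V$}
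\end{gather}
Since $\beta$ is bounded, diffusion may fail to dissolve a singular part of
$\rho_0$. The distributional equation alone then does not determine the
solution. \textsc{Fornaro, Lisini, Savar\'e} and \textsc{Toscani} \cite{FLST}
found the missing conditions: the density must be continuous with values in
$[0,+\infty]$, the singular part must lie where the density is infinite, and a
generalized Fisher dissipation must be locally integrable in time. Their main
theorem \cite[Theorem 2.6]{FLST} gives existence, uniqueness, regularization,
stability and comparison in this class. We reprove all of it. The further
results of \cite{FLST}, on viscous limits, propagation of singularities and
steady states, are not considered here.

\paragraph{The original proof.}
In \cite{FLST} the equation is treated as a Wasserstein gradient flow in the
sense of \cite{JKO,AGS}. The main difficulty is to compute the subdifferential
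of the energy at measures with a singular part. For this the authors add
$\eps\int u\log u$ to the energy and regularize $V$. They prove a
$\Gamma$-convergence lemma and a compactness theorem for the perturbed
dissipations, and combine them with the superlinear theory and an approximation
lemma for subdifferentials from \cite{AGS}. The converse inclusion needs an
integration by parts over the countably many intervals where the density is
finite. Comparison is inherited from the viscous equations, whose solutions are
shown to converge. We know of no other proof of the full statement.

\paragraph{Lipschitz graphs and their crossings.}
Two observations replace these steps.

First, fill in the jumps of the distribution function of $\rho$ and write its
graph as a Lipschitz curve $s\mapsto(\sx(s),\sw(s))$. Vacuum corresponds to
$\sw'=0$ and singular mass to $\sx'=0$. The energy becomes an ordinary integral
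in $s$, convex in $\sx'$, under the constraint $\sx'\ge0$. Its first variation
says that
\[
\beta(\sw'/\sx')=\min(p,\binf)
\]
for an absolutely continuous function $p$. This identity gives at once the
continuity of the density and the location of the singular part.

Second, $\rho\le\eta$ means that the distribution function of $\eta$, shifted by
any constant, can cross that of $\rho$ only upwards. If one implicit Euler step
created a downward crossing, we could exchange the two graphs on one side of it
without increasing the total cost. This contradicts the uniqueness of the step,
and uses no regularity at all.

Besides elementary real analysis, we use the quantile formula for the
Wasserstein distance, the generation theorem in Hilbert spaces, and the standard
speed bound for solutions of the continuity equation. They are stated in
\S\ref{subsec:tools}.

\paragraph{Related work.}
Quantile functions are a classical tool for one-dimensional diffusions
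\cite{GT}. They are used to turn Wasserstein evolutions into Hilbertian ones in
\cite{NS,BCDP}, and to describe condensation in \cite{CDT,CHR}. The variations
$\varphi\circ Y$ at the end of our proof of Theorem \ref{thm:subdiff} are the
usual ones of \cite{JKO,AGS}; see \cite[\S2.2]{MS} for their quantile form with
a superlinear energy. The parametrization of a monotone graph by the sum of its
coordinates goes back to \textsc{Minty} \cite{Minty}. The convexity and
semicontinuity in Proposition \ref{prop:convex} are known
\cite{McCann,DT,FLST}, and we include short proofs.

Comparison for implicit Euler steps is proved in \cite{AKY} for power energies,
in \cite{JKT} for superlinear energies on bounded domains, and in \cite{LS} on
compact spaces, by a duality theory for submodular functionals. As in
\cite{LS}, we build competitors and appeal to uniqueness. Our competitors are
explicit and one-dimensional: they come from the cut-and-paste device of
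\textsc{Aubry}'s crossing lemma \cite{AL}, applied in the spirit of Sturm's
intersection comparison.

\paragraph{Plan of the paper.}
Section \ref{sec:main} recalls the notion of solution and states the theorem.
Section \ref{sec:calculus} introduces the parametrizations and computes the
subdifferential. Section \ref{sec:proof} proves well-posedness
(\S\ref{subsec:flow}) and comparison (\S\ref{subsec:comparison}).

\section{Definitions and main result}\label{sec:main}

\subsection{Wasserstein solutions}

The definitions in this subsection are those of \cite{FLST}. For $\mass>0$, let
$\Mtwo$ be the set of nonnegative Borel measures on $\R$ with mass $\mass$ and
$\mass_2(\rho):=\int x^2\dd\rho<+\infty$. It carries the distance $W_2$, whose
square is the least value of $\int|x-y|^2\dd\gamma$ over couplings $\gamma$. We
write $\rho=u\Leb+\rho^\perp$ for the Lebesgue decomposition. The energy is
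\[
\cF(\rho):=\cE(\rho)+\cV(\rho),\qquad
\cE(\rho):=\int_\R E(u)\dd x,\qquad \cV(\rho):=\int_\R V\dd\rho,
\]
where $E(0)=0$ and
\begin{equation}\label{eq:E}
E(r):=-\beta(r)-r\int_r^{+\infty}\frac{\beta'(k)}k\dd k
=-\int_0^{+\infty}(r\wedge k)\,\frac{\beta'(k)}k\dd k .
\end{equation}
On $\Mtwo$ we have $\cV>-\infty$ by \eqref{hp:V}, and $\cE$ is finite by the
proof of Proposition \ref{prop:convex}. Setting $\beta(+\infty):=\binf$ makes
$\beta$ a homeomorphism of $[0,+\infty]$ onto $[0,\binf]$.

\begin{definition}[Continuous densities and Fisher dissipation]
We write $\rho\in\Mc$ if $u$ has a representative in $C^0(\R;[0,+\infty])$ and
$\rho^\perp$ is concentrated on the set where this representative is $+\infty$.
If also $\beta(u)\in W^{1,1}_{\rm loc}(\R)$, we put
\[
\xi_\rho:=\begin{cases}\de_x\beta(u)/u+V'&\text{on }\{0<u<+\infty\},\\
V'&\text{elsewhere},\end{cases}
\qquad \cI(\rho):=\int_\R|\xi_\rho|^2\dd\rho .
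\]
For all other measures $\cI(\rho):=+\infty$.
\end{definition}

Since $\de_x\beta(u)=0$ a.e.\ on $\{u=0\}$, whenever $\xi_\rho$ is defined we
have
\begin{equation}\label{eq:xi}
\xi_\rho\,\rho=\de_x\beta(u)\,\Leb+V'\rho .
\end{equation}

\begin{definition}[Wasserstein solutions]\label{def:sol}
A curve $\rho\in C^0([0,+\infty);\Mtwo)$ is a Wasserstein solution of
\eqref{eq:DDE} if $\rho_t\in\Mc$ for a.e.\ $t>0$, the function
$t\mapsto\cI(\rho_t)$ belongs to $L^1_{\rm loc}(0,+\infty)$, and
\begin{equation}\label{eq:weak}
\int_0^{+\infty}\!\!\int_\R\big(-\de_t\varphi+V'\de_x\varphi\big)\dd\rho_t\dd t
+\int_0^{+\infty}\!\!\int_\R\de_x\beta(u_t)\,\de_x\varphi\dd x\dd t=0
\end{equation}
for every $\varphi\in C_{\rm c}^\infty((0,+\infty)\times\R)$.
\end{definition}

\subsection{Well-posedness and comparison}

Let $\sfE_\lambda(t):=\int_0^t\rme^{\lambda s}\dd s$.

\begin{theorem}[{\cite[Theorem 2.6]{FLST}}]\label{thm:main}
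Assume \eqref{hp:beta} and \eqref{hp:V}. Each $\rho_0\in\Mtwo$ is the initial
value of exactly one Wasserstein solution $\rho_t=\sfS_t\rho_0$. It satisfies
\begin{align}
\cF(\rho_t)+\frac{\sfE_\lambda(t)}2\,\cI(\rho_t)
&\le\mass V(0)+\frac{\mass_2(\rho_0)}{2\sfE_\lambda(t)},&&t>0,\label{eq:reg}\\
\cF(\rho_{t_1})+\int_{t_0}^{t_1}\cI(\rho_t)\dd t&=\cF(\rho_{t_0}),
&&0\le t_0<t_1,\label{eq:energy}\\
\cI(\rho_t)&\le\rme^{-2\lambda(t-t_0)}\,\cI(\rho_{t_0}),
&&0\le t_0\le t.\label{eq:decay}
\end{align}
The maps $\sfS_t$ form a semigroup on $\Mtwo$, with
\begin{equation}\label{eq:stab}
W_2(\sfS_t\rho_0,\sfS_t\eta_0)\le\rme^{-\lambda t}\,W_2(\rho_0,\eta_0).
\end{equation}
Finally, if $\rho_0\le\eta_0$ are measures of any finite masses with finite
second moments, then $\sfS_t\rho_0\le\sfS_t\eta_0$ for all $t\ge0$.
\end{theorem}

\begin{remark}[Assumptions]
In \cite{FLST} the theorem is stated for $V\in C^2$ with $V''\ge\lambda$ and
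$\liminf_{|x|\to\infty}V(x)/x^2\ge0$. These conditions imply \eqref{hp:V}. As in
that paper, $\beta'$ may vanish, $V$ may grow arbitrarily fast, and
$\cF(\rho_0)$ may be infinite.
\end{remark}

\section{Quantile functions and differential calculus}\label{sec:calculus}

\subsection{Three standard tools}\label{subsec:tools}

\paragraph{Quantile functions.}
For $g:\R\to\R$ nondecreasing and right-continuous, let
$g\inv(y):=\inf\{x:g(x)\ge y\}\in[-\infty,+\infty]$, so that
\begin{equation}\label{eq:inverse}
g\inv(y)\le x\iff y\le g(x)\qquad(x,y\in\R).
\end{equation}
Put $M_\rho(x):=\rho((-\infty,x])$ and $Y_\rho:=M_\rho\inv$ on $(0,\mass)$. Let
$H:=L^2(0,\mass)$, and let $K\subset H$ be the closed convex cone of
nondecreasing functions. The map $\rho\mapsto Y_\rho$ is an isometry of
$(\Mtwo,W_2)$ onto $K$, with inverse $Y\mapsto Y_\#\Leb$
\cite[\S2.2]{Villani}. We define
\[
\Phi(Y_\rho):=\cF(\rho),\qquad \Phi:=+\infty\ \text{ on }H\setminus K .
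\]

\paragraph{Gradient flows in Hilbert spaces.}
A functional $\Psi:H\to(-\infty,+\infty]$ is $\lambda$-convex if
$\Psi-\frac\lambda2\|\cdot\|^2$ is convex. We write $\zeta\in\de\Psi(Y)$ if
$\Psi(Y)<+\infty$ and
\begin{equation}\label{eq:subdiff}
\Psi(\tilde Y)\ge\Psi(Y)+\langle\zeta,\tilde Y-Y\rangle
+\tfrac\lambda2\|\tilde Y-Y\|^2\qquad\text{for all }\tilde Y\in H .
\end{equation}
The element of least norm in $\de\Psi(Y)$ is $\de^\circ\Psi(Y)$, and
$\|\de^\circ\Psi(Y)\|:=+\infty$ if $\de\Psi(Y)$ is empty. The following theorem
is classical \cite[Chapters III and IV]{Brezis}. For arbitrary $\lambda\in\R$
see also \cite[\S1.4 and Theorems 2.4.15, 4.0.4]{AGS}.

\begin{theorem}\label{thm:Brezis}
Let $\Psi$ be proper, lower semicontinuous and $\lambda$-convex, and let $Y_0$
lie in the closure of $\{\Psi<+\infty\}$. There is a curve
$Y\in C^0([0,+\infty);H)$ starting from $Y_0$, locally Lipschitz in
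$(0,+\infty)$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\de\Psi(Y_t)\ne\emptyset$ for all $t>0$, and
$\dot Y_t=-\de^\circ\Psi(Y_t)$ for a.e.\ $t>0$.
\item[\rm(ii)] $\rme^{\lambda t}\|\de^\circ\Psi(Y_t)\|$ is nonincreasing on
$[0,+\infty)$, and
$\Psi(Y_{t_1})+\int_{t_0}^{t_1}\|\de^\circ\Psi(Y_t)\|^2\dd t=\Psi(Y_{t_0})$
for $0\le t_0<t_1$.
\item[\rm(iii)] $Y_t=\lim_n(J_{t/n})^nY_0$. Here, for $\tau>0$ with
$1+\lambda\tau>0$, $J_\tau Z$ is the unique minimizer of
$\Psi+\frac1{2\tau}\|\cdot-Z\|^2$.
\end{itemize}
Any two curves in $C^0([0,+\infty);H)$ that are locally absolutely continuous in
$(0,+\infty)$ and solve $-\dot Y_t\in\de\Psi(Y_t)$ a.e.\ satisfy
$\|Y_t-\tilde Y_t\|\le\rme^{-\lambda t}\|Y_0-\tilde Y_0\|$.
\end{theorem}

\paragraph{The continuity equation.}
Let $\rho_t$ be a continuous curve in $\Mtwo$ that solves
$\de_t\rho+\de_x(v\rho)=0$ in distributions, where $v$ is Borel and
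$\|v_t\|_{L^2(\rho_t)}\in L^1_{\rm loc}(0,+\infty)$. By
\cite[Theorem 8.3.1]{AGS},
\begin{equation}\label{eq:speed}
W_2(\rho_{t_0},\rho_{t_1})\le\int_{t_0}^{t_1}\|v_t\|_{L^2(\rho_t)}\dd t,
\qquad 0<t_0<t_1 .
\end{equation}

\subsection{Lipschitz parametrizations of a measure}

Let $g:\R\to\R$ be nondecreasing and Lipschitz, and set $g':=0$ where $g$ is not
differentiable. The change of variables formula, and the fact that a point with
$g'(s)>0$ is the only preimage of $g(s)$, give
\begin{equation}\label{eq:change}
g_\#(g'\Leb)=\Leb|_{g(\R)},\qquad g\inv(g(s))=s\quad\text{if }g'(s)>0 .
\end{equation}
Hence $g(\{g'>0\})=\{y:g\inv(y)\in\{g'>0\}\}$ is a Borel set with preimage
$\{g'>0\}$, and its complement $g(\{g'=0\})$ in $g(\R)$ is negligible.
Moreover, every real Borel function $\psi$ can be written as
\begin{equation}\label{eq:factor}
\psi=h(g)\,g'\quad\text{on }\{g'>0\},
\end{equation}
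where $h:=(\psi/g')\circ g\inv$ on $g(\{g'>0\})$ and $h:=0$ elsewhere.

\begin{definition}
A \emph{parametrization} of $\rho\in\Mtwo$ is a pair $(\sx,\sw)$ of
nondecreasing Lipschitz maps from $\R$ to $\R$ with $\sw(-\infty)=0$,
$\sw(+\infty)=\mass$ and $\sx_\#(\sw'\Leb)=\rho$.
\end{definition}

The energy will be expressed through the function
\[
L(a,b):=-\int_0^{+\infty}\Big(a\wedge\frac bk\Big)\beta'(k)\dd k,
\qquad a,b\ge0 .
\]
By \eqref{eq:E}, $L(a,b)=aE(b/a)$ for $a>0$, and $L(0,b)=L(a,0)=0$. The formula
shows that $L(\cdot,b)$ is convex and $\binf$-Lipschitz on $[0,+\infty)$, with
\begin{equation}\label{eq:dL}
\de_aL(a,b)=-\beta(b/a)\qquad\text{for }(a,b)\ne(0,0).
\end{equation}
At $a=0$ this is a right derivative, and $b/0:=+\infty$.

\begin{lemma}\label{le:dict}
If $(\sx,\sw)$ parametrizes $\rho=u\Leb+\rho^\perp$, then
$\sx=Y_\rho(\sw)$ a.e.\ on $\{\sw'>0\}$, and
\begin{gather}
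\sw'=u(\sx)\,\sx'\ \text{ a.e.\ on }\{\sx'>0\},\qquad
\rho^\perp=\sx_\#\big(\sw'\Leb|_{\{\sx'=0\}}\big),\label{eq:dict}\\
\cF(\rho)=\int_\R\big(L(\sx',\sw')+V(\sx)\,\sw'\big)\dd s.\label{eq:Fpar}
\end{gather}
\end{lemma}

\begin{proof}
The function $Y:=\sx\circ\sw\inv$ is nondecreasing on $(0,\mass)$. By
\eqref{eq:change}, $Y(\sw)=\sx$ on $\{\sw'>0\}$ and $Y_\#\Leb=\rho$. Thus
$Y=Y_\rho$ a.e.

Write $\sw'=h(\sx)\sx'$ on $\{\sx'>0\}$ as in \eqref{eq:factor}. The map $\sx$
sends the part of $\sw'\Leb$ in $\{\sx'>0\}$ to $h\Leb$, and the remaining part
into a negligible set. This is the Lebesgue decomposition of $\rho$, so
\eqref{eq:dict} holds. Finally
$\int E(u)\dd x=\int E(u(\sx))\,\sx'\dd s=\int L(\sx',\sw')\dd s$.
\end{proof}

\begin{lemma}\label{le:common}
Any $\rho,\tilde\rho\in\Mtwo$ have parametrizations $(\sx,\sw)$ and $(\tx,\sw)$
with the same $\sw$, such that $\sx(s)+\tx(s)+\sw(s)=s$ and
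$\sup|\tx|\le\sup|Y_{\tilde\rho}|$.
\end{lemma}

\begin{proof}
The function $S(w):=Y_\rho(w)+Y_{\tilde\rho}(w)+w$ is strictly increasing on
$(0,\mass)$. At the point $S(w)$ define
$(\sx,\tx,\sw):=(Y_\rho(w),Y_{\tilde\rho}(w),w)$. These three functions are
nondecreasing on the range of $S$ and add up to the identity, so they are
$1$-Lipschitz. Extend them by continuity to the closure of the range, and
affinely across its bounded gaps. On an unbounded gap, keep $\tx$ and $\sw$
constant and give $\sx$ slope one.

If $\sw'(s)>0$, then $s$ is the only preimage of $\sw(s)\in(0,\mass)$, so
$s=S(\sw(s))$. Therefore $\sx=Y_\rho(\sw)$ and $\tx=Y_{\tilde\rho}(\sw)$ on
$\{\sw'>0\}$, and \eqref{eq:change} shows that both pairs are parametrizations.
\end{proof}

\subsection{Convexity and subdifferential of the energy}

\begin{proposition}\label{prop:convex}
$\Phi$ is $\lambda$-convex and lower semicontinuous on $H$. It is finite on the
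bounded functions of $K$, which are dense in $K$.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{le:common}, the pair
$((1-\theta)\sx+\theta\tx,\sw)$ parametrizes the measure with quantile function
$(1-\theta)Y_\rho+\theta Y_{\tilde\rho}$. So $\lambda$-convexity follows from
\eqref{eq:Fpar} and the convexity of $L(\cdot,b)$ and $V_0$.

The term $\cV$ is lower semicontinuous by Fatou's lemma, since $V_0$ has an
affine minorant. It is finite on compactly supported measures. By \eqref{eq:E},
$-\cE(\rho)=\int_0^{+\infty}T_k(\rho)\,\beta'(k)k^{-1}\dd k$, where
\[
T_k(\rho):=\int_\R u\wedge k\dd x
=\inf\Big\{\int_\R(1-\varphi)\dd\rho+k\int_\R\varphi\dd x:\
\varphi\in C_{\rm c}(\R;[0,1])\Big\}.
\]
Indeed, $\le$ is clear. For the converse, approximate in $L^1(\rho+\Leb)$ the
indicator of the union of $\{u>k\}$ and a negligible set carrying $\rho^\perp$.
As an infimum of continuous functionals, $T_k$ is upper semicontinuous.
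Splitting the integral at $|x|=k^{-1/3}$ gives
\[
T_k(\rho)\le\min\big\{\mass,\ (2+\mass_2(\rho))\,k^{2/3}\big\},
\]
and $\min\{1,k^{2/3}\}\beta'(k)/k$ is integrable on $(0,+\infty)$. Hence $\cE$
is finite, and it is lower semicontinuous by Fatou's lemma.
\end{proof}

\begin{theorem}[The minimal subgradient]\label{thm:subdiff}
Let $\rho\in\Mtwo$ and $Y=Y_\rho$. Then $\de\Phi(Y)\ne\emptyset$ if and only if
$\cI(\rho)<+\infty$. In that case $\de^\circ\Phi(Y)=\xi_\rho\circ Y$. In
particular $\|\de^\circ\Phi(Y)\|^2=\cI(\rho)$ for every $\rho$.
\end{theorem}

\begin{proof}
The theorem is the combination of the following two steps.

\smallskip\noindent
\emph{Step 1: if $\cI(\rho)<+\infty$, then $\xi_\rho\circ Y\in\de\Phi(Y)$.}
Let $\tilde Y=Y_{\tilde\rho}$ be bounded, and take $\sx,\tx,\sw$ from Lemma
\ref{le:common}. Put $f:=\tx-\sx$ and $q:=\beta(u(\sx))\ge0$. The function $q$
is locally absolutely continuous, with $q'=(\de_x\beta(u))(\sx)\,\sx'$. We claim
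that, almost everywhere,
\begin{equation}\label{eq:q}
q'=(\xi_\rho-V')(\sx)\,\sw',\qquad
q=\beta(\sw'/\sx')\ \text{ if }(\sx',\sw')\ne(0,0).
\end{equation}
On $\{\sx'>0\}$ this follows from \eqref{eq:xi} and \eqref{eq:dict}. On
$\{\sx'=0<\sw'\}$ we have $u(\sx)=+\infty$ a.e.\ by \eqref{eq:dict}, so
$q=\binf$ and $\xi_\rho(\sx)=V'(\sx)$. Where $\sx'=\sw'=0$ the first identity
is trivial.

By \eqref{eq:dL} and convexity, $L(\tx',\sw')-L(\sx',\sw')\ge-qf'$ a.e. This
also holds where $\sx'=\sw'=0$, because there the left side vanishes and
$f'\ge0$. Adding the convexity inequality for $V$ and using \eqref{eq:q}, we get
\[
\big(L(\tx',\sw')+V(\tx)\sw'\big)-\big(L(\sx',\sw')+V(\sx)\sw'\big)
\ge-(qf)'+\Big(\xi_\rho(\sx)f+\frac\lambda2f^2\Big)\sw' .
\]
Integrate over $(-R,R)$. Since $f(s)+s=2\tx(s)+\sw(s)$ is bounded,
$f(R)<0<f(-R)$ for large $R$. The term $-(qf)'$ therefore has nonnegative
integral. Letting $R\to+\infty$ gives the inequality \eqref{eq:subdiff} for
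$\Phi$ with $\zeta=\xi_\rho\circ Y$. In particular $\Phi(Y)<+\infty$.

For a general $\tilde Y\in K$ with $\Phi(\tilde Y)<+\infty$, apply this to
$\tilde Y_n:=(-n)\vee\tilde Y\wedge n$, which tends to $\tilde Y$ in $H$. The
corresponding density is $\tilde u\mathbf 1_{(-n,n)}$, and
$V_0(\tilde Y_n)\le V_0(0)\vee V_0(\tilde Y)$ by convexity. Hence
$\limsup_n\Phi(\tilde Y_n)\le\Phi(\tilde Y)$, and \eqref{eq:subdiff} passes to
the limit.

\smallskip\noindent
\emph{Step 2: if $\zeta\in\de\Phi(Y)$, then $\cI(\rho)\le\|\zeta\|^2$.}
Lemma \ref{le:common} with $\tilde\rho=\mass\delta_0$ gives a parametrization of
$\rho$ with $\sx(s)+\sw(s)=s$. Thus $\sx(\pm\infty)=\pm\infty$ and
$\sx'+\sw'=1$ a.e. This time we define $q:=\beta(\sw'/\sx')$.

Call $f$ \emph{admissible} if it is Lipschitz, has compact support, and
satisfies $f'\ge-C\sx'$ a.e.\ for some $C>0$. For such $f$ and $0<\eps<1/C$,
the pair $(\sx+\eps f,\sw)$ parametrizes a measure in $\Mtwo$. Insert its
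quantile function in \eqref{eq:subdiff}, divide by $\eps$, and let
$\eps\downarrow0$. Lemma \ref{le:dict}, \eqref{eq:dL} and dominated convergence
give
\begin{equation}\label{eq:variation}
\int_\R\zeta(\sw)f\,\sw'\dd s\le\int_\R\big(-qf'+V'(\sx)f\,\sw'\big)\dd s .
\end{equation}
Let $p$ be a primitive of the locally integrable function
$(\zeta(\sw)-V'(\sx))\sw'$. Then \eqref{eq:variation} reads
\[
\int_\R(p-q)f'\dd s\ge0\qquad\text{for every admissible }f.
\]
Fix a bounded interval $I$ with $\int_I\sx'>0$ and put
$\theta:=\sx'\mathbf 1_I/\int_I\sx'$. Choose the additive constant in $p$ so
that $\int(p-q)\theta=0$. Let $B$ be a bounded Borel set, and let $\chi$ be
either $\mathbf 1_B$ or $-\sx'\mathbf 1_B$. Then $\chi-\theta\int\chi$ is the
derivative of an admissible function, so $\int(p-q)\chi\ge0$. Consequently
$p\ge q$ a.e., with equality a.e.\ on $\{\sx'>0\}$. Since $q\le\binf$, with
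equality a.e.\ on $\{\sx'=0\}$, we obtain
\begin{equation}\label{eq:key}
q=\min(p,\binf)\quad\text{a.e.}
\end{equation}

We identify $q$ with this locally absolutely continuous function. As $q$ is
a.e.\ constant on $\{\sx'=0\}$, its derivative vanishes a.e.\ there. By
\eqref{eq:factor} and \eqref{eq:change}, $q'=h(\sx)\sx'$ a.e.\ with
$h\in L^1_{\rm loc}(\R)$. Hence $q=P(\sx)$ for a primitive
$P:\R\to[0,\binf]$ of $h$. Now \eqref{eq:dict} shows that $P=\beta(u)$ holds
$\Leb$-a.e., and that $P=\binf$ holds $\rho^\perp$-a.e. Thus
$\beta^{-1}\circ P$ is a continuous representative of $u$, $\rho\in\Mc$, and
$\beta(u)\in W^{1,1}_{\rm loc}(\R)$.

Finally, for $\varphi\in C^1_{\rm c}(\R)$ both functions $\pm\varphi(\sx)$ are
admissible. So \eqref{eq:variation} and \eqref{eq:xi} give
\[
\langle\zeta,\varphi(Y)\rangle
=-\int_\R\beta(u)\varphi'\dd x+\int_\R V'\varphi\dd\rho
=\int_\R\xi_\rho\,\varphi\dd\rho .
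\]
The left side is at most $\|\zeta\|\,\|\varphi\|_{L^2(\rho)}$ in absolute value.
Hence $\xi_\rho\in L^2(\rho)$, with norm at most $\|\zeta\|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Existence, uniqueness, and estimates}\label{subsec:flow}

By Proposition \ref{prop:convex}, Theorem \ref{thm:Brezis} applies to $\Phi$ and
to every initial datum in $K$. We write $\xi_t:=\xi_{\rho_t}$. By \eqref{eq:xi},
equation \eqref{eq:weak} says that
\begin{equation}\label{eq:ce}
\de_t\rho-\de_x(\xi\rho)=0\quad\text{in the sense of distributions.}
\end{equation}
The field $\xi$ can be taken jointly Borel. Indeed, if $\rho_t\in\Mc$ then
$u_t(x)=\lim_n\frac n2\rho_t((x-\frac1n,x+\frac1n))$ at every $x$, and
$\de_x\beta(u_t)$ is a.e.\ a limit of difference quotients.

\paragraph{Existence.}
Let $Y_t$ be the curve of Theorem \ref{thm:Brezis} starting from $Y_{\rho_0}$,
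and let $\rho_t:=(Y_t)_\#\Leb$. By Theorem \ref{thm:subdiff},
$\cI(\rho_t)=\|\de^\circ\Phi(Y_t)\|^2$ is finite for every $t>0$, and
$\dot Y_t=-\xi_t\circ Y_t$ for a.e.\ $t$. Property (ii) is then precisely
\eqref{eq:energy} and \eqref{eq:decay}, and it gives the local integrability of
$\cI(\rho_t)$. For $\varphi\in C^\infty_{\rm c}((0,+\infty)\times\R)$,
\[
\frac{\mathrm d}{\mathrm dt}\int_0^\mass\varphi(t,Y_t)\dd w
=\int_\R(\de_t\varphi-\xi_t\,\de_x\varphi)\dd\rho_t\qquad\text{for a.e.\ }t .
\]
Integrating in time gives \eqref{eq:ce}, so $\rho$ is a Wasserstein solution.

\paragraph{Uniqueness and stability.}
Let $\rho$ be any Wasserstein solution and $Y_t:=Y_{\rho_t}$. By \eqref{eq:ce}
and \eqref{eq:speed}, $Y$ is locally absolutely continuous in $(0,+\infty)$,
with $\|\dot Y_t\|^2\le\cI(\rho_t)$ a.e. For each
$\varphi\in C^\infty_{\rm c}(\R)$,
\[
\langle\varphi'(Y_t),\dot Y_t\rangle
=\frac{\mathrm d}{\mathrm dt}\int_\R\varphi\dd\rho_t
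=-\int_\R\varphi'\xi_t\dd\rho_t\qquad\text{for a.e.\ }t .
\]
Smooth compactly supported functions with zero integral are uniformly dense in
$C_0(\R)$. We can therefore choose countably many $\varphi$ whose derivatives
are dense in every $L^2(\rho_t)$. For a.e.\ $t$ we may then replace $\varphi'$
by $\xi_t$, and obtain $\langle\xi_t\circ Y_t,\dot Y_t\rangle=-\cI(\rho_t)$.
Hence
\[
\|\dot Y_t+\xi_t\circ Y_t\|^2=\|\dot Y_t\|^2-\cI(\rho_t)\le0 .
\]
By Theorem \ref{thm:subdiff}, $-\dot Y_t\in\de\Phi(Y_t)$ a.e. The last assertion
of Theorem \ref{thm:Brezis} gives uniqueness and \eqref{eq:stab}. The semigroup
property follows from uniqueness.

\paragraph{The regularization estimate.}
This is a general property of $\lambda$-convex flows (see \cite{MuS}), and the
computation is short. We have $\Phi(0)=\mass V(0)$ and
$\|Y_0\|^2=\mass_2(\rho_0)$. Use \eqref{eq:subdiff} with $\tilde Y=0$, and then
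\eqref{eq:energy} and \eqref{eq:decay}. For a.e.\ $s\in(0,t)$ this gives
\[
\frac{\mathrm d}{\mathrm ds}\Big(\frac{\rme^{\lambda s}}2\|Y_s\|^2\Big)
\le\rme^{\lambda s}\big(\mass V(0)-\cF(\rho_s)\big)
\le\rme^{\lambda s}\Big(\mass V(0)-\cF(\rho_t)
-\cI(\rho_t)\int_s^t\rme^{2\lambda(t-r)}\dd r\Big).
\]
Since $\int_0^t\rme^{\lambda s}\int_s^t\rme^{2\lambda(t-r)}\dd r\dd s
=\frac12\sfE_\lambda(t)^2$, integration over $(0,t)$ yields \eqref{eq:reg}.

\subsection{Comparison by exchange of graphs}\label{subsec:comparison}

Let $\tau>0$ with $1+\lambda\tau>0$. Denote by $\sfJ_\tau\rho_0$ the unique
minimizer of $\cF+\frac1{2\tau}W_2^2(\cdot,\rho_0)$ among measures with the mass
of $\rho_0$ and finite second moment. By Theorem \ref{thm:Brezis}(iii),
$\sfS_t\rho_0=\lim_n(\sfJ_{t/n})^n\rho_0$. Weak limits preserve the order of
measures, so the next proposition completes the proof of Theorem
\ref{thm:main}.

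\begin{proposition}\label{prop:comparison}
If $\rho_0\in\Mtwo$, $\eta_0\in\mathscr M_2(\R,\tilde\mass)$ and
$\rho_0\le\eta_0$, then $\sfJ_\tau\rho_0\le\sfJ_\tau\eta_0$.
\end{proposition}

\begin{proof}
Put $\rho:=\sfJ_\tau\rho_0$ and $\eta:=\sfJ_\tau\eta_0$, and suppose that
$\rho\le\eta$ fails. Then $M_\eta-M_\rho$ is not nondecreasing. So there are
$c\in\R$ and $x_1<x_2$ such that $M:=M_\rho$ and $N:=M_\eta-c$ satisfy
\[
N(x_1)>M(x_1),\qquad N(x_2)<M(x_2).
\]
Put also $M_0:=M_{\rho_0}$ and $N_0:=M_{\eta_0}-c$. By assumption $N_0-M_0$ is
nondecreasing.

\smallskip\noindent
\emph{The crossing point.}
Let $\bar x:=\inf\{x>x_1:N(x)\le M(x)\}$ and $\bar w:=N(\bar x)$. By right
continuity, $x_1<\bar x\le x_2$ and $\bar w\le M(\bar x)$. Since $M<N$ on
$[x_1,\bar x)$,
\begin{equation}\label{eq:cross}
M,N\le\bar w\ \text{ on }(-\infty,\bar x),\qquad
M,N\ge\bar w\ \text{ on }[\bar x,+\infty).
\end{equation}
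In particular $\bar w\in[0,\mass]\cap[-c,\tilde\mass-c]$. At least one of the
following inequalities holds on all of $\R$:
\[
\text{(A)}\quad N_0\wedge\bar w\le M_0\wedge\bar w,\qquad\qquad
\text{(B)}\quad N_0\vee\bar w\ge M_0\vee\bar w .
\]
Otherwise there are $y,y'$ with $M_0(y)<N_0(y)\wedge\bar w$ and
$M_0(y')>N_0(y')\vee\bar w$. Then $y<y'$, while $N_0-M_0$ is positive at $y$ and
negative at $y'$, which is impossible.

\smallskip\noindent
\emph{The exchange.}
Define
\[
(\hat M,\hat N):=\begin{cases}
(M\vee N,\,M\wedge N)\ \text{ on }(-\infty,\bar x)&\text{in case (A)},\\
(M\wedge N,\,M\vee N)\ \text{ on }[\bar x,+\infty)&\text{in case (B)},
\end{cases}
\]
and $(\hat M,\hat N):=(M,N)$ on the other half-line. These functions are
right-continuous, and they are nondecreasing by \eqref{eq:cross}. Passing to the
limit at $-\infty$ in (A) gives $-c\le0$, and passing to the limit at $+\infty$
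in (B) gives $\tilde\mass-c\ge\mass$. In either case $\hat M$ and $\hat N$ have
the same limits at $\pm\infty$ as $M$ and $N$, respectively. Hence
$\hat M=M_{\hat\rho}$ and $\hat N=M_{\hat\eta}-c$ for measures $\hat\rho$ and
$\hat\eta$ of masses $\mass$ and $\tilde\mass$. Moreover $\hat\rho\ne\rho$,
because $\hat M\ne M$ at $x_1$ in case (A) and at $x_2$ in case (B).

\smallskip\noindent
\emph{The total energy is unchanged.}
We have $\hat\rho+\hat\eta=\rho+\eta$. So the new measures have finite second
moments, and the sum of the potential energies is the same. At every point,
$(\hat M,\hat N)$ is a permutation of $(M,N)$. The same is true of their
derivatives wherever all four exist: take difference quotients along a sequence
on which the permutation is constant. These derivatives are a.e.\ the Lebesgue
densities of the four measures. Therefore
\begin{equation}\label{eq:sameF}
\cF(\hat\rho)+\cF(\hat\eta)=\cF(\rho)+\cF(\eta).
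\end{equation}

\smallskip\noindent
\emph{The total transport cost does not increase.}
Let $Y,Z,Y_0,Z_0,\hat Y,\hat Z$ be the inverses \eqref{eq:inverse} of
$M,N,M_0,N_0,\hat M,\hat N$. Then
\[
W_2^2(\rho,\rho_0)=\int_0^\mass|Y-Y_0|^2\dd w,\qquad
W_2^2(\eta,\eta_0)=\int_{-c}^{\tilde\mass-c}|Z-Z_0|^2\dd w,
\]
and likewise for $\hat\rho$ and $\hat\eta$. From \eqref{eq:inverse} and
\eqref{eq:cross} we read off the new inverses.
\begin{itemize}
\item In case (A), $(\hat Y,\hat Z)=(Y\wedge Z,Y\vee Z)$ and $Y_0\le Z_0$ for
$w\le\bar w$. Nothing changes for $w>\bar w$, nor for $w\le0$, where
$Y=-\infty$. Put $D:=\{w\in(0,\bar w):Z<Y\}$.
\item In case (B), $(\hat Y,\hat Z)=(Y\vee Z,Y\wedge Z)$ and $Y_0\ge Z_0$ for
$w>\bar w$. Nothing changes for $w\le\bar w$, nor for $w>\mass$, where
$Y=+\infty$. Put $D:=\{w\in(\bar w,\mass):Z>Y\}$.
\end{itemize}
In both cases $D$ lies in both intervals of integration. Up to a negligible set,
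$Y$ and $Z$ are exchanged on $D$ and unchanged elsewhere. Thus
\[
W_2^2(\hat\rho,\rho_0)+W_2^2(\hat\eta,\eta_0)
-W_2^2(\rho,\rho_0)-W_2^2(\eta,\eta_0)
=2\int_D(Y-Z)(Y_0-Z_0)\dd w\le0 .
\]
Together with \eqref{eq:sameF}, this shows that $\hat\rho$ and $\hat\eta$ also
solve the two minimum problems. By uniqueness $\hat\rho=\rho$, a contradiction.
\end{proof}

\begin{remark}[Contraction in total variation]
The argument of \textsc{Crandall} and \textsc{Tartar} \cite{CT} turns comparison
into contraction, as in \cite{LS}. The difference $\sfS_t\rho_0-\sfS_t\eta_0$ is
bounded above by the nonnegative measure
$\sfS_t(\rho_0\vee\eta_0)-\sfS_t\eta_0$, whose mass is $(\rho_0-\eta_0)^+(\R)$.
By symmetry, $|\sfS_t\rho_0-\sfS_t\eta_0|(\R)\le|\rho_0-\eta_0|(\R)$, singular
parts included.
\end{remark}

\end{document}
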